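\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Singular sets of codimension four]{Rigidity of Stationary Navier--Stokes Solutions with Singular Sets of Codimension Four}
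\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge4$, and let $u$ be a smooth stationary Navier--Stokes flow outside a closed set $\Sigma\subset\R^n$ of Hausdorff dimension at most $n-4$. We prove that $u\equiv0$ if $|u|\le M/r$ on a fixed proportion of every ball of radius $r$, however large $M$ is. For small $M$, every dimension below $n-3$ is allowed, and this is sharp. In particular, the transverse bound $|u|\le C|x'|^{-1}$ with $x'\in\R^k$ implies $u\equiv0$ exactly when $k\ge4$. The cases $k=n$ and $k=n-1$ are due to Bang--Gui--Liu--Wang--Xie and Gui--Liu--Wang--Xie. We also prove rigidity under the weaker bound $|u|\le C|x|^{\alpha-1}|x'|^{-\alpha}$ for $1\le\alpha<\min\{2,(k-1)/3\}$; the upper limit is optimal for $k\ge7$. The proof combines a Liouville theorem below the energy class with a blow-up argument outside a finite cover of $\Sigma$.
\end{abstract}

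\maketitle

\section{Introduction and main results}

\subsection{Background}
This paper concerns the system
\begin{equation}\label{NS}
-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \divg u=0
\end{equation}
in $\R^n$, under hypotheses that are preserved by the scaling
\begin{equation}\label{scaling}
u_R(x)=Ru(Rx),\qquad p_R(x)=R^2p(Rx).
\end{equation}
\v{S}ver\'ak \cite{Sverak} showed that the smooth $(-1)$-homogeneous solutions in $\R^n\setminus\{0\}$ are the Landau solutions if $n=3$, and vanish if $n\ge4$. For $n\ge4$, Bang, Gui, Liu, Wang and Xie \cite{BGLWX} replaced homogeneity by the bound $|u|\le C/|x|$. For $n=4,5$, Chen, Wang, Wang, Yang and Yu \cite{Chen} weakened this bound to $\sup_RR^{3-n}\int_{B_R}|u|^3<\infty$. These results allow one singular point. The work closest to ours is that of Gui, Liu, Wang and Xie, who allow a singular line.

\begin{theorem}[{\cite[Theorem 1.2]{GLWX}}]\label{thm:GLWX}
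Let $n\ge5$ and $x'=(x_1,\dots,x_{n-1})$. A smooth solution of \eqref{NS} in $\{x'\ne0\}$ with $|u|\le C/|x'|$ has $u\equiv0$.
\end{theorem}

All of these proofs use the total head pressure $H=\frac12|u|^2+p$, which for smooth solutions obeys
\begin{equation}\label{Heq}
-\Delta H+u\cdot\nabla H=\partial_iu_j\partial_ju_i-|\nabla u|^2\le0.
\end{equation}
The same inequality underlies the construction of regular solutions in high dimensions \cite{FR,LiYang,WangYang}.

The proof of Theorem \ref{thm:GLWX} uses the geometry of the line, and its Green function estimates use $u\in L^q_{\loc}$ for some $q>n/2$. Near a subspace of codimension $k$, the transverse bound gives this integrability only if $k>n/2$. We show that codimension four suffices in every dimension, for arbitrary closed sets, and that no pointwise bound is needed.

\subsection{Main results}
Let $M>0$ and $0<\theta<1$. Our hypothesis on $u$ in an open set $\Omega$ is
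\begin{equation}\label{T}
\bigl|\{y\in B_r(x):|u(y)|\le M/r\}\bigr|\ge\theta|B_r|
\qquad\text{for every ball }B_r(x)\subset\Omega.
\end{equation}
It is invariant under translations and under \eqref{scaling}. By itself it does not imply that $u$ is locally integrable.

\begin{theorem}\label{thm:main}
Let $n\ge4$ and $0<\theta<1$. There is $c_0=c_0(n,\theta)>0$ with the following property. Let $M>0$, and let $\Sigma\subset\R^n$ be a closed set with
\begin{equation}\label{dim}
\dimH\Sigma<n-4+\sigma,\qquad \sigma:=\min\{1,c_0/M\}.
\end{equation}
If $(u,p)$ is a smooth solution of \eqref{NS} in $\R^n\setminus\Sigma$ and \eqref{T} holds in $\R^n$, then $u\equiv0$. In particular, if $\dimH\Sigma\le n-4$, the conclusion holds for all $M$ and $\theta$.
\end{theorem}

A set $P$ is \emph{porous} if, for some $\kappa\in(0,1)$ and all $r>0$, every ball of radius $r$ contains a ball of radius $\kappa r$ disjoint from $P$. Proper affine subspaces and Lipschitz graphs are porous.

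\begin{corollary}\label{cor:distance}
Let $n\ge4$, let $\Sigma$ be closed with $\dimH\Sigma\le n-4$, and let $P$ be a nonempty porous set. A smooth solution in $\R^n\setminus\Sigma$ with $|u|\le C/\dist(x,P)$ has $u\equiv0$. In particular, if $4\le k\le n$ and $x'=(x_1,\dots,x_k)$, then a smooth solution in $\{x'\ne0\}$ with $|u|\le C/|x'|$ has $u\equiv0$.
\end{corollary}

Theorem \ref{thm:GLWX} is the case $k=n-1$. Since $P$ may be larger than $\Sigma$, the bound in that theorem can even be replaced by $|u|\le C/|x_1|$.

In codimension greater than four, the velocity may also grow faster than the inverse distance. Put $d(x)=\dist(x,\Sigma)$, and assume that, for some real $k$ and $K$,
\begin{equation}\label{volume}
\bigl|\{y\in B_R(x):d(y)<r\}\bigr|\le Kr^kR^{n-k}
\qquad(x\in\R^n,\ 0<r\le R).
\end{equation}
This holds for subspaces and Lipschitz graphs of codimension $k$.

\begin{theorem}\label{thm:super}
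Let $4<k\le n$, let $\Sigma\ni0$ be a closed set satisfying \eqref{volume}, and let
\begin{equation}\label{alpha}
1\le\alpha<\min\{2,(k-1)/3\}.
\end{equation}
A smooth solution in $\R^n\setminus\Sigma$ with $|u|\le M|x|^{\alpha-1}d^{-\alpha}$ has $u\equiv0$.
\end{theorem}

Since $d(x)\le|x|$, this hypothesis becomes weaker as $\alpha$ increases. For a line in dimension $n\ge8$, every $\alpha<2$ is allowed.

\begin{remark}[Sharpness]\label{rem:sharp}
(i) Let $n\ge4$. The shear flow $u=\eps(x_1^2+x_2^2+x_3^2)^{-1/2}e_n$, $p=0$, solves \eqref{NS} outside a subspace of dimension $n-3$. It satisfies \eqref{T} with $M=C(n,\theta)\eps$. Thus \eqref{dim} is optimal for $M\le c_0$, and the last assertion of Corollary \ref{cor:distance} fails for every $k\le3$.

(ii) Porosity cannot be omitted: take $u$ constant and $P=\mathbb Z^n$.

(iii) Let $5\le k\le n-1$ be an integer, $r=|x'|$ and $b=2(k-4)/k$. Set
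\[
u=b\nabla\log r-\frac{b(k-2)x_n}{r^2}\,e_n,\qquad
p=\frac{b(k-2)-b^2/2}{r^2}.
\]
The field $v=b\nabla\log r$ has divergence $b(k-2)r^{-2}$, so $\divg u=0$. Moreover, $-\Delta v+(v\cdot\nabla)v=-\nabla p$ and
\[
u\cdot\nabla u_n=-bkr^{-2}u_n=-2(k-4)r^{-2}u_n=\Delta u_n.
\]
Hence $u$ is a nonzero solution in $\{x'\neq0\}$ with $|u|\le C|x||x'|^{-2}$. The upper limit in \eqref{alpha} is therefore optimal for subspaces of codimension $7\le k\le n-1$.
\end{remark}

\begin{remark}
Two ranges are not decided here. In Theorem \ref{thm:main} with $M>c_0$, these are the fractional dimensions in $[n-4+c_0/M,n-3)$. For $4\le k<7$, they are the exponents $\alpha>1$ with $(k-1)/3\le\alpha<2$.
\end{remark}

Both rigidity theorems rest on the following local statement.

\begin{theorem}[Quantitative local regularity]\label{thm:local}
Let $n\ge4$, and let $\Sigma$ be relatively closed in $B_2$ and satisfy \eqref{dim}. Let $(u,p)$ be a smooth solution in $B_2\setminus\Sigma$ satisfying \eqref{T} in $B_2$. Then $(u,p)$ extends to a smooth solution in $B_2$, and
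\[
|u|+|\nabla u|\le C(n,\theta,M)\qquad\text{in }B_{1/2}.
\]
\end{theorem}

\subsection{Applications of the main results}
The removability and exterior decay theorems of \cite{GLWX} extend to the singular sets and hypotheses above. We also show that, for every $n\ge4$, the only weak solution in $W^{1,2}_{\loc}\cap\dot B^{-1}_{\infty,\infty}(\R^n)$ is zero. This is a higher-dimensional counterpart of Seregin's Liouville theorem for $L^6\cap BMO^{-1}(\R^3)$ \cite{Seregin}.

\subsection{Key ideas and outline of the proof}
Since $u$ is not known to be integrable near $\Sigma$, we cannot begin by extending the equations across $\Sigma$. We first prove a Liouville theorem for Sobolev solutions and then reduce to it by blow-up.

\emph{Step 1: finite energy.} For Sobolev fields, \eqref{T} bounds $|u|^2$ by $CM$ times the maximal function of $\nabla u$. This is Hedberg's argument \cite{Hedberg}; a Morrey version is used for \eqref{NS} in \cite[Appendix B]{LZZ}. We combine it with the Lipschitz truncation method of Lewis \cite{Lewis} to pass from $W^{1,2-\sigma/2}_{\loc}$ to $W^{1,2}_{\loc}$. The scaled energies are then bounded, in the spirit of Seregin and Zhou \cite{SZ}.

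\emph{Step 2: the Liouville theorem.} Moser iteration with respect to the measure $(1+|u|)\,dx$ gives $H\le0$ in every dimension. Related bounds for divergence-free drifts are in \cite{Zhang,NU}. The weighted identity of Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR} then gives $u=0$. This passage from the sign of $H$ to rigidity follows the strategy of \cite{BGLWX,Chen}.

\emph{Step 3: removal of $\Sigma$.} We cover $\Sigma$ by finitely many balls and bound the solution outside them by a weight built from a maximal function of the cover. The constant does not depend on the cover. Deducing a priori bounds from a Liouville theorem is classical \cite{PQS}. The new point is the choice of weight, whose $A_1$ property gives compactness however densely the balls lie. The truncation used there is modelled on \cite{DCL}.

\emph{Step 4: stronger singularities.} The Moser iteration still works for $\alpha<2$. The resulting upper bound for $H$ implies \eqref{T}, so Step 3 applies.

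\subsection{Organization of the paper}
Section \ref{sec:prelim} collects the local tools. The Liouville theorem is proved in Section \ref{sec:Liouville}, and the local results in Section \ref{sec:local}. Sections \ref{sec:global} and \ref{sec:appl} contain the global theorems and the applications. A linear estimate is proved in the appendix.

\subsection{Notation}
We write $B_r=B_r(0)$, and $\lambda B$ for the concentric dilate of a ball $B$. Averages are denoted by $\fint_Bf$ or $f_B$, and $f_\pm=\max\{\pm f,0\}$. The map $T_h$ truncates each component at the levels $\pm h$. The centered Hardy--Littlewood maximal operator is $\cM$. We sum over repeated indices and set $(\nabla u)_{ij}=\partial_ju_i$. Interior estimates for the Stokes system \cite{Galdi} are used without further comment.

\section{Preliminary local estimates}\label{sec:prelim}

\subsection{Maximal functions and elementary lemmas}
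We use three classical results.
\begin{itemize}
\item[(F1)] (Coifman--Rochberg \cite{CR}.) If $f\in L^1(\R^n)$ and $0<\delta<1$, then
$\fint_B(\cM f)^\delta\le C(n,\delta)(\cM f(x))^\delta$ for every ball $B$ and every $x\in B$.
\item[(F2)] (\cite[Chapter V]{Stein}.) If $\fint_Bw\fint_Bw^{-1}\le K$ for all balls, then $\cM$ and the Riesz transforms are bounded on $L^2(w\,dx)$, with norms at most $C(n,K)$.
\item[(F3)] (Adams \cite{Adams}.) Let $n\ge3$ and $0\le\alpha<2$. If $\mu(B_r(x))\le Kr^{n-\alpha}$ for all balls, then, with $\kappa=(n-\alpha)/(n-2)>1$,
\[
\|f\|_{L^{2\kappa}(\mu)}\le C(n,\alpha,K)\|\nabla f\|_{L^2},\qquad f\in C_c^\infty(\R^n).
\]
For absolutely continuous $\mu$, this extends to $W^{1,2}(\R^n)$ by density.
\end{itemize}

If $u\in W^{1,1}_{\loc}(\R^n)$ satisfies \eqref{T}, then
\begin{equation}\label{P}
\fint_{B_r(x)}|u|\le\frac Mr+\Lambda r\fint_{B_r(x)}|\nabla u|
\qquad\text{for all }x,\ r,
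\end{equation}
with $\Lambda=C(n)/\theta$. Indeed, averaging over the subset of $B=B_r(x)$ in \eqref{T} gives $|u_B|\le M/r+\theta^{-1}\fint_B|u-u_B|$, and Poincar\'e's inequality applies.

\begin{lemma}\label{lem:pointwise}
If $u\in W^{1,1}_{\loc}(\R^n)$ satisfies \eqref{P}, then for every $R>0$,
\[
|u|^2\le C(n,\Lambda)Mg\quad\text{a.e. in }B_R,\qquad
g:=MR^{-2}+\cM(\one_{B_{2R}}|\nabla u|).
\]
\end{lemma}

\begin{proof}
Let $x\in B_R$ be a Lebesgue point with $g(x)<\infty$, and let $t\le R$. Summing Poincar\'e's inequality over dyadic balls gives $|u(x)-u_{B_t(x)}|\le Ctg(x)$. Hence $|u(x)|\le M/t+Ctg(x)$. Take $t=(M/g(x))^{1/2}\le R$.
\end{proof}

The next lemma is a form of Simon's absorption lemma \cite{Simon}.

\begin{lemma}\label{lem:absorb}
There is $\delta_0=\delta_0(n)>0$ such that the following holds. If $\nu$ is a finite measure on $B_1$ and
\[
\nu(B_r(x))\le\delta_0\,\nu(B_{4r}(x))+br^{-n}\qquad\text{whenever }B_{4r}(x)\subset B_1,
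\]
then $\nu(B_{1/2})\le C(n)b$.
\end{lemma}

\begin{proof}
Let $Q=\sup\{r^n\nu(B_r(x)):B_{2r}(x)\subset B_1\}<\infty$. Cover such a ball $B_r(x)$ by $N(n)$ balls $B_{r/8}(y)$ with $y\in B_r(x)$. As $B_r(y)\subset B_1$, we have $r^n\nu(B_{r/2}(y))\le2^nQ$. Thus $Q\le N(2^n\delta_0Q+8^nb)$. Take $\delta_0=2^{-n-1}/N$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\Sigma$ be relatively closed in a ball $B$, with $\mathcal H^{n-1}(\Sigma)=0$. If $f\in C^1(B\setminus\Sigma)$ has integrable gradient, then $f\in W^{1,1}(B)$, with the same gradient.
\end{lemma}

\begin{proof}
Almost every line parallel to a coordinate axis misses $\Sigma$. Hence $T_hf\in W^{1,1}(B)$, with gradient $\one_{\{|f|<h\}}\nabla f$. Since $f$ is bounded on some smaller ball, Poincar\'e's inequality bounds $T_hf$ in $L^1(B)$ uniformly in $h$. Let $h\to\infty$.
\end{proof}

\subsection{Two estimates for the total head pressure}
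Call $\Phi\in C^2(\R)$ \emph{admissible} if $\Phi=0$ on $(-\infty,0]$ and $\Phi''$ is nonnegative with compact support. Then $\Phi'$ is nonnegative and bounded. For smooth solutions, \eqref{Heq} gives
\begin{equation}\label{renorm}
\int\Phi''(H)|\nabla H|^2\varphi\le\int\Phi(H)(\Delta\varphi+u\cdot\nabla\varphi)
\end{equation}
for all admissible $\Phi$ and all nonnegative test functions $\varphi$.

\begin{lemma}\label{lem:Moser}
Let $n\ge3$, $0\le\alpha<2$ and $\gamma_0>1$. Suppose that $u\in L^1(B_2)$ and $H\in W^{1,1}(B_2)$ satisfy \eqref{renorm} in $B_2$. Put $d\mu=\one_{B_2}(1+|u|)\,dx$, and assume that
\[
\mu(B_r(x))\le Kr^{n-\alpha}\ \text{ for all balls},\qquad \int H_+^{\gamma_0}\,d\mu\le K.
\]
Then $H\le C(n,\alpha,\gamma_0,K)$ a.e. in $B_1$.
\end{lemma}

\begin{proof}
Let $1\le r'<r\le2$ and $\gamma\ge\gamma_0$, and suppose that $H_+\in L^\gamma(B_r,\mu)$. Let $\eta\in C_c^\infty(B_r)$ be a standard cutoff equal to one on $B_{r'}$. Choose admissible $\Phi_j$ with $\Phi_j''(t)\uparrow\gamma(\gamma-1)t^{\gamma-2}$ for $t>0$. Then $\Phi_j(t)\le t_+^\gamma$. Taking $\varphi=\eta^2$ in \eqref{renorm} and using monotone convergence, we get
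\[
\gamma(\gamma-1)\int_{\{H>0\}}H^{\gamma-2}|\nabla H|^2\eta^2
\le\frac{C}{(r-r')^2}\int_{B_r}H_+^\gamma\,d\mu.
\]
Approximating $t_+^{\gamma/2}$ by Lipschitz functions shows that $\eta H_+^{\gamma/2}\in W^{1,2}$. Since $\gamma/(\gamma-1)\le\gamma_0/(\gamma_0-1)$, (F3) gives
\[
\|H_+\|_{L^{\kappa\gamma}(B_{r'},\mu)}
\le\bigl(C(r-r')^{-2}\bigr)^{1/\gamma}\|H_+\|_{L^\gamma(B_r,\mu)},
\]
with $C$ independent of $\gamma$. Iterate with $\gamma_j=\kappa^j\gamma_0$ and $r_j=1+2^{-j}$.
\end{proof}

For $n\ge5$ and $h>0$, set $\rho=(|x|^2+h^2)^{1/2}$ and $\psi=\rho^{4-n}/(n-4)$. Then
\begin{equation}\label{psi}
\nabla\psi=-\rho^{2-n}x,\qquad -\Delta\psi=2\rho^{2-n}+(n-2)h^2\rho^{-n}.
\end{equation}
The following estimate comes from \cite{FR}; see also \cite[Appendix A]{GLWX}.

\begin{lemma}\label{lem:FR}
Let $n\ge5$ and $0<h\le R$. If $u\in L^2(B_{2R})$ and $p\in L^1(B_{2R})$ solve \eqref{NS} in distributions, then
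\[
\int_{B_R}\Bigl(\frac{H_-}{\rho^{n-2}}+\frac{(u\cdot x)^2+h^2|u|^2}{\rho^n}\Bigr)
\le C\int_{B_{2R}}\frac{H_+}{\rho^{n-2}}
+\frac{C}{R^{n-2}}\int_{B_{2R}\setminus B_R}(|H|+|u|^2),
\]
where $C=C(n)$.
\end{lemma}

\begin{proof}
Testing with a gradient gives $\int(p\Delta\varphi+u_iu_j\partial_{ij}\varphi)=0$. Take $\varphi=\eta\psi$, where $\eta\in C_c^\infty(B_{2R})$ is a standard cutoff equal to one on $B_R$. By \eqref{psi},
\[
p\Delta\psi+u_iu_j\partial_{ij}\psi
=H\Delta\psi+(n-2)\rho^{-n}\bigl((u\cdot x)^2+\tfrac12h^2|u|^2\bigr),
\]
and $2\rho^{2-n}\le-\Delta\psi\le n\rho^{2-n}$. The terms with derivatives of $\eta$ are bounded by the last term in the statement.
\end{proof}

\section{A Liouville theorem below the energy class}\label{sec:Liouville}

\begin{theorem}\label{thm:Liouville}
Let $n\ge4$ and $\Lambda>0$. There is $c_0=c_0(n,\Lambda)\in(0,1)$ with the following property. Let $M>0$ and $\sigma=\min\{1,c_0/M\}$. If $u\in W^{1,2-\sigma/2}_{\loc}(\R^n)$ satisfies \eqref{P} and solves \eqref{NS} in distributions, then $u=0$.
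\end{theorem}

Lemma \ref{lem:pointwise} gives $u\in L^{4-\sigma}_{\loc}$, so the convection term is defined as $\divg(u\otimes u)$. The constant $c_0$ in \eqref{dim} is the one given here for $\Lambda=C(n)/\theta$.

\subsection{Finite local energy}

\begin{proposition}\label{prop:energy}
If $c_0(n,\Lambda)$ is small enough, the hypotheses of Theorem \ref{thm:Liouville} imply $u\in W^{1,2}_{\loc}\cap L^4_{\loc}$ and $p\in L^2_{\loc}$.
\end{proposition}

\begin{proof}
Put $\eps=\sigma/2\le1/2$. For $\lambda_0>0$, define
\[
g=M+\cM(\one_{B_2}|\nabla u|),\qquad
w=\min\{1,(\lambda_0/g)^\eps\},\qquad d\nu=|\nabla u|^2w\,dx.
\]
In this proof $C=C(n,\Lambda)$. The constant $C_u$ may also depend on $M$ and $(u,p)$, but not on $\lambda_0$, $\lambda$ or the ball $B$ below.

Almost everywhere in $B_1$ we have $|\nabla u|\le g$ and $|u|^2\le CMg$. In particular, $\nu(B_1)\le\lambda_0^\eps\int_{B_1}|\nabla u|^{2-\eps}<\infty$. By (F1) with $\delta=1/2$ and Jensen's inequality, $\fint_Dg^\eps\le C\inf_Dg^\eps$ for every ball $D$. The same bound follows for $w^{-1}=\max\{1,(g/\lambda_0)^\eps\}$. Thus (F2) applies to $w$ with $K=K(n)$.

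Fix a ball $B$ of radius $r$ with $4B\subset B_1$.

\emph{Step 1: Stokes estimates.} On $3B$ we have $g\le\cM(\one_{4B}|\nabla u|)+C_ur^{-n}$. Hence
\begin{equation}\label{gw}
\int_{3B}g^2w\le C\nu(4B)+C_ur^{-n}.
\end{equation}
Solve the Stokes system in $\R^n$ with force $-\divg(\one_{3B}\,u\otimes u)$ and subtract the solution from $(u,p)$. This gives
\begin{equation}\label{decomp}
(\nabla u,p)=\mathcal K(\one_{3B}\,u\otimes u)+\Xi\qquad\text{in }3B,
\end{equation}
where the entries of $\mathcal K$ are polynomials in the Riesz transforms and $\Xi$ is biharmonic. Such a decomposition holds on every ball, so $p\in L^{2-\eps}_{\loc}(\R^n)$. It follows that $\|\Xi\|_{L^1(3B)}\le C_u$, and hence $|\Xi|\le C_ur^{-n}$ on $2B$. By (F2) and \eqref{gw},
\begin{equation}\label{smallM}
\int_{2B}(|\nabla u|^2+p^2)w\le CM^2\nu(4B)+C_ur^{-n}.
\end{equation}

\emph{Step 2: Lipschitz truncation.} Outside a null set in $B_1$, the standard pointwise inequality $|u(x)-u(y)|\le C|x-y|(g(x)+g(y))$ holds. For $\lambda>0$, take a Lipschitz extension of $u$ from $B_1\cap\{g\le\lambda\}$ and truncate it. We obtain a field $v$ with
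\[
v=u\ \text{ a.e. on }B_1\cap\{g\le\lambda\},\qquad
|\nabla v|\le C\lambda,\qquad |v|^2\le CM\lambda.
\]
Then $\nabla v=\nabla u$ a.e. on $B_1\cap\{g\le\lambda\}$, and $|v|^2\le CMg$ a.e. in $B_1$.

Let $\eta\in C_c^\infty(2B)$ be a standard cutoff equal to one on $B$. Since $\nabla u$, $u\otimes u$ and $p$ are locally integrable, we may test \eqref{NS} with $\eta v$. As $\divg u=0$,
\[
\int\eta u_iu_j\partial_iv_j
=\int\eta u_i(u_j-v_j)\partial_iv_j-\frac12\int|v|^2u\cdot\nabla\eta.
\]
Both $u-v$ and $\divg v$ vanish a.e. on $B_1\cap\{g\le\lambda\}$. All terms containing $\nabla\eta$ are bounded by
\[
\frac Cr\int_{B_1}\bigl((1+M)g+|p|\bigr)(Mg)^{1/2}\le\frac{C_u}r,
\]
because $g,p\in L^{3/2}(B_1)$. Therefore
\[
\int_{B\cap\{g\le\lambda\}}|\nabla u|^2
\le C\lambda\int_{2B\cap\{g>\lambda\}}\bigl((1+M)g+|p|\bigr)+\frac{C_u}r.
\]
Integrate over $\lambda>\lambda_0$ against the probability measure $\eps\lambda_0^\eps\lambda^{-1-\eps}d\lambda$. The integral of $\one_{\{g\le\lambda\}}$ is $w$, and that of $\lambda\one_{\{g>\lambda\}}$ is at most $2\eps gw$. Using $|p|g\le M^{-1}p^2+Mg^2$, \eqref{gw} and \eqref{smallM}, we find
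\begin{equation}\label{largeM}
\nu(B)\le C\eps(1+M)\,\nu(4B)+C_ur^{-n}.
\end{equation}

\emph{Step 3: absorption.} If $M\le c_0^{1/3}$, then $M^2\le c_0^{2/3}$. Otherwise $\eps(1+M)\le c_0(1+M)/(2M)\le c_0^{2/3}$. So one of \eqref{smallM} and \eqref{largeM} gives
\[
\nu(B)\le Cc_0^{2/3}\nu(4B)+C_ur^{-n}.
\]
Choose $c_0$ with $Cc_0^{2/3}\le\delta_0$. Lemma \ref{lem:absorb} yields $\nu(B_{1/2})\le C_u$. Letting $\lambda_0\to\infty$ and translating, we obtain $\nabla u\in L^2_{\loc}$. The other assertions follow from Lemma \ref{lem:pointwise} and \eqref{decomp}.
\end{proof}

\subsection{From finite energy to rigidity}

\begin{proof}[Proof of Theorem \ref{thm:Liouville}]
Here $C=C(n,\Lambda,M)$.

\emph{Step 1: bounds at every scale.} By Proposition \ref{prop:energy}, we may test \eqref{NS} with $\varphi u$, where $\varphi\in C_c^\infty$. Since $|u|^2\in W^{1,4/3}_{\loc}$ and $u\in L^4_{\loc}$, this gives
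\begin{equation}\label{energy}
\int|\nabla u|^2\varphi=\int\bigl(\tfrac12|u|^2\Delta\varphi+Hu\cdot\nabla\varphi\bigr).
\end{equation}
Let $D=\int_{B_4}|\nabla u|^2$. Lemma \ref{lem:pointwise} and $\nabla p=\divg(\nabla u-u\otimes u)$ imply
\begin{equation}\label{up}
\int_{B_2}\bigl(|u|^4+|p-p_{B_2}|^2\bigr)\le C(1+D).
\end{equation}
Adding a constant to $p$ does not affect \eqref{energy}. By H\"older's inequality,
\[
\int_{B_1}|\nabla u|^2\le C(1+D)^{3/4}\le\delta_0D+C.
\]
The hypotheses are invariant under translation and scaling, so
$\int_{B_r(x)}|\nabla u|^2\le\delta_0\int_{B_{4r}(x)}|\nabla u|^2+Cr^{n-4}$ for all balls. Lemma \ref{lem:absorb} gives $\int_{B_{1/2}}|\nabla u|^2\le C$. Scaling again, $\int_{B_r(x)}|\nabla u|^2\le Cr^{n-4}$ for all balls.

By \eqref{up}, $\fint_{B_r(x)}|p-p_{B_r(x)}|^2\le Cr^{-4}$. Hence $p_{B_r(x)}$ converges as $r\to\infty$, with error at most $Cr^{-2}$, to a constant independent of $x$. After subtracting this constant,
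\begin{equation}\label{Morrey}
\int_{B_r(x)}\bigl(|\nabla u|^2+|u|^4+H^2\bigr)\le Cr^{n-4}\qquad\text{for all }x,\ r.
\end{equation}
From now on we use only \eqref{NS}, \eqref{energy} and \eqref{Morrey}. These persist when a dummy variable is added, so we may assume $n\ge5$.

\emph{Step 2: $H\le0$.} We have $(u\cdot\nabla)u\in L^{4/3}_{\loc}$ and
$-\Delta p=\divg((u\cdot\nabla)u)=\partial_iu_j\partial_ju_i$. Thus $p,H\in W^{1,4/3}_{\loc}$. Adding the pressure equation to \eqref{energy} shows that \eqref{Heq} holds in distributions. In particular, $\Delta H\in L^1_{\loc}$ and $\Delta H\ge u\cdot\nabla H$.

For admissible $\Phi$, the mollifications $H_\delta$ satisfy
\[
\int\Phi''(H_\delta)|\nabla H_\delta|^2\varphi
=\int\Phi(H_\delta)\Delta\varphi-\int\Phi'(H_\delta)(\Delta H)_\delta\,\varphi.
\]
Let $\delta\to0$, using Fatou's lemma on the left and the boundedness of $\Phi'$ on the right. Since $\int\varphi\,u\cdot\nabla\Phi(H)=-\int\Phi(H)\,u\cdot\nabla\varphi$, we obtain \eqref{renorm}.

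By \eqref{Morrey}, Lemma \ref{lem:Moser} applies to $(u_R,p_R)$ with $\alpha=1$, $\gamma_0=3/2$ and $K$ independent of $R$. Hence $H\le CR^{-2}$ in $B_R$ for every $R$, and so $H\le0$.

\emph{Step 3: $u=0$.} Take $h=1$ in Lemma \ref{lem:FR} and let $R\to\infty$. By \eqref{Morrey},
\begin{equation}\label{finite}
\int_{\R^n}\bigl(|H|\rho^{2-n}+(u\cdot x)^2\rho^{-n}\bigr)\le C.
\end{equation}
Now use $\varphi=\eta\psi$ in \eqref{energy}, with $\eta$ as in the proof of that lemma and $R\ge2$. The terms with derivatives of $\eta$ are bounded by \eqref{Morrey}. By \eqref{psi} and \eqref{finite},
\[
\int_{B_R}\frac{|u|^2}{\rho^{n-2}}
\le C+\int_{B_{2R}}\frac{|H||u\cdot x|}{\rho^{n-2}}
\le C+C\Bigl(\int_{B_{2R}}\frac{H^2}{\rho^{n-4}}\Bigr)^{1/2}
\le C\sqrt{\log R}.
\]
Since $\sqrt{\log R}=o(\log R)$, there are dyadic radii $R_j\to\infty$ with
$R_j^{2-n}\int_{B_{2R_j}\setminus B_{R_j}}|u|^2\to0$. By \eqref{finite}, the same holds with $|H|$ in place of $|u|^2$. Lemma \ref{lem:FR} with $R=R_j$ now gives $\int_{\R^n}|u|^2\rho^{-n}=0$.
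\end{proof}

\section{Quantitative local regularity}\label{sec:local}

\subsection{A uniform bound outside a finite cover}
Fix $a\in(4-\sigma,4)$. For a finite, possibly empty, family of open balls $D_j=B_{r_j}(x_j)$, put
\[
f=\sum_jr_j^{-a}\one_{D_j},\qquad V=(\cM f)^{1/a},\qquad
U=B_1\setminus\bigcup_j\overline{D_j}.
\]
For $x\in U$, define
\[
\cW(x)=\max\Bigl\{V(x),\ \frac1{\dist(x,\partial B_1)},\ \max_{j:\,x\in2D_j}\frac1{\dist(x,D_j)}\Bigr\},
\]
where an empty maximum is zero. Finally, let
\[
\cN=|u|+|\nabla u|^{1/2}+|\nabla^2u|^{1/3}.
\]

\begin{proposition}\label{prop:cover}
Let $n\ge4$, and let $\Sigma$ be a relatively closed null set in $B_2$. Let $(u,p)$ be a smooth solution in $B_2\setminus\Sigma$ satisfying \eqref{T} in $B_2$. If the balls $D_j$ cover $\Sigma\cap\overline{B_1}$, then
\[
\cN\le A_0\cW\quad\text{in }U,\qquad A_0=A_0(n,\theta,M,a).
\]
\end{proposition}

\begin{proof}
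The compact set $\overline U$ misses $\Sigma$, and $\cW\ge1$. Hence $L:=\frac12\sup_U\cN/\cW$ is finite. Suppose that $L\to\infty$ along a sequence of solutions and covers. We suppress the index of the sequence, and all constants below are independent of it. Fix $q\in(4-\sigma,a)$, so that $q>3$.

\emph{Step 1: rescaling.} Choose a point of $U$ at which $\cN\ge L\cW$, and move it to the origin. Rescale the solution, the domain and the balls so that $\cN(0)=1$, and normalize $p(0)=0$. We keep the same notation. Both $\cN$ and $\cW$ scale as an inverse length, so
\begin{equation}\label{normal}
\cN(0)=1,\qquad \cW(0)\le L^{-1},\qquad \cN\le2L\cW\quad\text{in }U.
\end{equation}
The image of the original unit ball contains $B_L$. From $V(0)\le L^{-1}$ we get
\begin{equation}\label{content}
\sum_{D_j\subset B_t}r_j^{n-a}\le L^{-a}t^n\qquad(t>0).
\end{equation}

Let $\ell=10^{-n}L/2$. Call $D_j$ \emph{small} if $r_j\le2\ell$, and \emph{large} otherwise. For a small ball, \eqref{content} with $t=|x_j|+r_j$ gives $r_j^n\le10^{-n}(|x_j|+r_j)^n$. Thus
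\begin{equation}\label{far}
|x_j|\ge9r_j.
\end{equation}
A large ball satisfies $\dist(0,D_j)\ge2\ell$. This is clear if $0\notin2D_j$, and follows from $\cW(0)\le L^{-1}$ otherwise.

It follows that $B_\ell\setminus\bigcup_{\rm small}2D_j$ lies in $U$, and that $\cW\le V+1/\ell$ there. Put $Y=1+LV$. By \eqref{normal} and (F1) with $\delta=q/a$,
\begin{equation}\label{Y}
\cN\le CY\ \text{ in }B_\ell\setminus\bigcup_{\rm small}2D_j,
\qquad \fint_{B_t}Y^q\le C\ \text{ for all }t>0.
\end{equation}

\emph{Step 2: filling the small balls.} Define
\[
\chi(x)=\min_{\rm small}\ \min\bigl\{1,(|x-x_j|/r_j-2)_+\bigr\},
\]
with $\chi=1$ if there is no small ball. Then $\chi=0$ on $2D_j$ for each small ball, and $\chi=1$ outside $E=\bigcup_{\rm small}\overline{3D_j}$. On $3D_j$ we have $\cM f\ge4^{-n}r_j^{-a}$. Hence $|\nabla\chi|\le CV\le CY/L$ a.e.

Let $Z=(u,\nabla u,p)$, so that $|Z(0)|\le2$. In $B_\ell$, set
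\[
\widetilde Z=(v,F,\pi):=Z(0)+\chi\,T_L(Z-Z(0)),
\]
with $\widetilde Z=Z(0)$ where $\chi=0$. This map is Lipschitz. Where $\chi>0$, \eqref{Y} and $\nabla p=\Delta u-(u\cdot\nabla)u$ give $|\nabla Z|\le CY^3$. Since also $L|\nabla\chi|\le CY$,
\begin{equation}\label{gradZ}
|\nabla\widetilde Z|\le CY^3\qquad\text{a.e. in }B_\ell.
\end{equation}
Integrate along rays from the origin and use \eqref{Y} on dyadic balls. For $t\le\ell$, this gives
\begin{equation}\label{osc}
\fint_{B_t}|\widetilde Z-Z(0)|\le C\int_{B_t}\frac{Y^3}{|x|^{n-1}}\le Ct.
\end{equation}

We next show that $\widetilde Z=Z$ on most of $B_t$. If $D_j$ is small and $\overline{3D_j}$ meets $B_t$, then \eqref{far} gives $r_j\le t$ and $D_j\subset B_{2t}$. By \eqref{content},
\[
|E\cap B_t|\le Ct^a\sum_{D_j\subset B_{2t}}r_j^{n-a}\le C(t/L)^a|B_t|.
\]
Let $G=\{x\in B_\ell\setminus E:|Z(x)-Z(0)|<L\}$. This set is open and contains $0$, and $\widetilde Z=Z$ on it. On $B_\ell\setminus(E\cup G)$ we have $|\widetilde Z-Z(0)|\ge L$. With \eqref{osc}, we conclude that
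\begin{equation}\label{good}
|B_t\setminus G|\le C(t/L)|B_t|\qquad(0<t\le\ell).
\end{equation}

\emph{Step 3: the limit vanishes.} By \eqref{Y}--\eqref{osc}, the maps $\widetilde Z$ are bounded in $W^{1,q/3}$ on each fixed ball. Along a subsequence they converge to some $(v_*,F_*,\pi_*)$, weakly in $W^{1,q/3}_{\loc}(\R^n)$, strongly in $L^1_{\loc}$ and a.e. By \eqref{good}, we may also assume that $\one_G\to1$ a.e.

On $G$ we have $|v|\le CY$, $|F|\le CY^2$ and
\begin{equation}\label{system}
\nabla v=F,\qquad \tr F=0,\qquad \nabla\pi-\divg F=-Fv.
\end{equation}
By Fatou's lemma, $v_*\in L^q_{\loc}$ and $F_*\in L^{q/2}_{\loc}$. The products $\one_GFv$ are bounded in $L^{q/3}_{\loc}$ and converge a.e., so they converge to $F_*v_*$ in $L^1_{\loc}$. By H\"older's inequality, $(1-\one_G)\nabla\widetilde Z\to0$ in $L^1_{\loc}$. Multiplying \eqref{system} by $\one_G$ and passing to the limit, we find that $(v_*,F_*,\pi_*)$ satisfies \eqref{system} in $\R^n$.

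Thus $v_*\in W^{1,q/2}_{\loc}\cap L^q_{\loc}$ solves \eqref{NS} in distributions. Since $u\to v_*$ a.e., the reverse Fatou lemma shows that $v_*$ satisfies \eqref{T} in $\R^n$, with the same $M$ and $\theta$. As $q/2>2-\sigma/2$, Theorem \ref{thm:Liouville} gives $v_*=0$ and $F_*=0$.

\emph{Step 4: the values at the origin.} In \eqref{osc}, let first $L\to\infty$ and then $t\to0$. This gives $u(0)\to0$ and $\nabla u(0)\to0$.

To treat $\nabla^2u(0)=\nabla F(0)$, consider the first-order operator
\begin{equation}\label{operator}
\cA(F,\pi)=\bigl((\partial_lF_{ij}-\partial_jF_{il})_{i,j,l},\ \nabla\tr F,\ \nabla\pi-\divg F\bigr),
\end{equation}
and let $e=\cA(F,\pi)$. Then $|e|\le CY^3$ a.e., and $e=(0,0,-Fv)$ on $G$. In particular, $|e(0)|\le1$.

Let $t\le1$. On $G\cap\{|\widetilde Z-Z(0)|\le t^{1/2}\}$ we have $|e-e(0)|\le Ct^{1/2}$. By \eqref{osc} and \eqref{good}, the rest of $B_t$ has measure at most $Ct^{1/2}|B_t|$. H\"older's inequality and \eqref{Y} give
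\[
\fint_{B_t}|e-e(0)|\le Ct^\gamma,\qquad \gamma=\frac{q-3}{2q}\in(0,1).
\]
Lemma \ref{lem:Schauder} in the appendix now yields
\[
|\nabla^2u(0)|\le Ct^\gamma+Ct^{-1}\fint_{B_t}|F|\qquad(0<t\le1).
\]
Since $F\to0$ in $L^1_{\loc}$, we get $\nabla^2u(0)\to0$. Hence $\cN(0)\to0$, which contradicts \eqref{normal}.
\end{proof}

\subsection{Removal of the singular set}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By \eqref{dim}, there is $a\in(4-\sigma,4)$ with $\mathcal H^{n-a}(\Sigma)=0$. The compact set $\Sigma\cap\overline{B_1}$ therefore has finite covers with $\sum_jr_j^{n-a}\to0$. For these covers $|\bigcup_j2D_j|\to0$. Also $|\{V>1\}|\le C\|f\|_{L^1}\to0$, by the weak-type maximal inequality.

Outside these two sets, $\cW\le2$ in $B_{1/2}$. Since $A_0$ does not depend on the cover, Proposition \ref{prop:cover} gives $\cN\le2A_0$ a.e. in $B_{1/2}$. By the equation, $\nabla p$ is bounded there too. Lemma \ref{lem:extend} shows that $u\in W^{2,\infty}(B_{1/2})$ and $p\in W^{1,\infty}(B_{1/2})$. The equations hold a.e., so $(u,p)$ is smooth in $B_{1/2}$ by Stokes regularity.

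The same argument on small balls gives smoothness throughout $B_2$. Finally, apply Proposition \ref{prop:cover} to the extended solution, with the empty cover and $a=4-\sigma/2$. This gives a bound depending only on $n$, $\theta$ and $M$.
\end{proof}

\subsection{Stronger singularities}

\begin{proposition}\label{prop:super}
Let $\Sigma$, $k$ and $\alpha$ be as in Theorem \ref{thm:super}. If $(u,p)$ is a smooth solution in $B_8\setminus\Sigma$ with $|u|\le Md^{-\alpha}$, then it extends smoothly to $B_1$, and $|u|\le C(n,k,K,\alpha,M)$ in $B_{1/4}$.
\end{proposition}

\begin{proof}
Condition \eqref{volume} implies $\dimH\Sigma\le n-k<n-4$. Summing it over dyadic values of $r$ gives
\begin{equation}\label{dint}
\int_{B_R(x)}d^{-\beta}\le C_\beta R^{n-\beta}\qquad(0\le\beta<k).
\end{equation}

\emph{Step 1: extension of the equations.} For $x\in B_7\setminus\Sigma$, put $r=d(x)^\alpha/64$. Then $r<\min\{1,d(x)/2\}$, and $r|u|\le M$ in $B_r(x)$. Interior estimates for bounded solutions at scale $r$ give
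\[
|\nabla u|\le Cd^{-2\alpha},\qquad |\nabla^2u|+|\nabla p|\le Cd^{-3\alpha}\qquad\text{in }B_7\setminus\Sigma.
\]
Since $3\alpha<k$, Lemma \ref{lem:extend} shows that $u$, $\nabla u$, $u\otimes u$, $p$ and $H$ belong to $W^{1,1}(B_7)$. Thus \eqref{NS} holds in distributions in $B_7$. Normalize $p_{B_7}=0$, so that $\|p\|_{L^1(B_7)}\le C$.

By \eqref{alpha}, a number $m$ slightly below $k/(2\alpha)$ satisfies
\[
m>3/2,\qquad 2\alpha<k/m<k-1-\alpha.
\]
Then $\|u\|_{L^{2m}(B_7)}\le C$ by \eqref{dint}. The interior estimate for $-\Delta p=\partial_i\partial_j(u_iu_j)$ gives $\|H\|_{L^m(B_6)}\le C$. By H\"older's inequality,
\begin{equation}\label{start}
\int_{B_6}(1+|u|)|H|^{m-1/2}\le C.
\end{equation}

\emph{Step 2: an upper bound for $H$.} Choose smooth $0\le\chi_\eps\le1$ that vanish on $\{d<\eps\}$, equal one on $\{d\ge2\eps\}$, and satisfy $|\nabla^j\chi_\eps|\le C\eps^{-j}$ for $j=1,2$. For $0\le\varphi\in C_c^\infty(B_6)$, inequality \eqref{renorm} holds with the test function $\varphi\chi_\eps$. The terms with derivatives of $\chi_\eps$ are bounded by a constant, depending also on $\Phi$ and $\varphi$, times
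\[
\eps^{-1-\alpha}\int_{B_6\cap\{d<2\eps\}}|H|\le C\eps^{k-k/m-1-\alpha}\longrightarrow0.
\]
By Fatou's lemma and dominated convergence, \eqref{renorm} holds in $B_6$. In view of \eqref{dint} and \eqref{start}, Lemma \ref{lem:Moser} applies to $(u_R,p_R)$ with $R=3$ and $\gamma_0=m-1/2>1$. Hence $H\le C$ in $B_3$.

\emph{Step 3: reduction to Theorem \ref{thm:local}.} Apply Lemma \ref{lem:FR} with $R=1$ and center $x_0\in B_1$. Its right-hand side is bounded, so
\[
\int_{B_h(x_0)}|u|^2\le Ch^{n-2}\qquad(0<h\le1).
\]
By Chebyshev's inequality, \eqref{T} holds in $B_1$ with $\theta=1/2$ and a constant depending only on the data. Theorem \ref{thm:local}, rescaled to $B_1$, completes the proof.
\end{proof}

\section{Global rigidity}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For every $R>0$, Theorem \ref{thm:local} applies to $(u_R,p_R)$ and $R^{-1}\Sigma$. Hence $|u|\le C/R$ in $B_{R/2}$, with $C$ independent of $R$. Let $R\to\infty$.
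\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:distance}]
Every ball of radius $r$ contains a ball of radius $\kappa r/2$ on which $\dist(\cdot,P)\ge\kappa r/2$. Thus \eqref{T} holds with $M=2C/\kappa$ and $\theta=(\kappa/2)^n$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
The set $R^{-1}\Sigma$ satisfies \eqref{volume} with the same $K$. In $B_8$ we have $|u_R|\le8M\dist(\cdot,R^{-1}\Sigma)^{-\alpha}$. Proposition \ref{prop:super} gives $|u|\le C/R$ in $B_{R/4}$. Let $R\to\infty$.
\end{proof}

\section{Applications of the main theorems}\label{sec:appl}

\subsection{Removable singularities and exterior domains}

\begin{theorem}
Let $n\ge4$, let $\Omega\subsetneq\R^n$ be open, and let $\Sigma$ be relatively closed in $\Omega$ and satisfy \eqref{dim}. A smooth solution in $\Omega\setminus\Sigma$ satisfying \eqref{T} in $\Omega$ extends smoothly to $\Omega$, and
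\[
|u(x)|\le\frac{C(n,\theta,M)}{\dist(x,\partial\Omega)}.
\]
If moreover $n\ge5$ and $\R^n\setminus\Omega$ is compact, then for some $b\in\R^n$,
\begin{equation}\label{expansion}
u(x)=\mathcal G(x)b+O(|x|^{1-n})\qquad\text{as }|x|\to\infty,
\end{equation}
where $\mathcal G$ is the fundamental tensor of the Stokes system.
\end{theorem}

\begin{proof}
For the first part, rescale Theorem \ref{thm:local} to the largest ball in $\Omega$ centered at $x$. In an exterior domain this gives $|u|\le C/|x|$ for large $|x|$. By \cite[Theorem 1.3]{BGLWX}, for $n\ge5$ every smooth solution outside a ball with this bound has the expansion \eqref{expansion}.
\end{proof}

\subsection{Weak solutions in the largest critical space}
Let $\dot B^{-1}_{\infty,\infty}$ be the space of tempered distributions with $\sup_{t>0}t^{1/2}\|e^{t\Delta}u\|_{L^\infty}<\infty$. It contains $L^{n,\infty}$, the critical Morrey spaces and $BMO^{-1}$.

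\begin{theorem}
Let $n\ge4$. If $u\in W^{1,2}_{\loc}(\R^n)\cap\dot B^{-1}_{\infty,\infty}$ solves \eqref{NS} in distributions, then $u=0$.
\end{theorem}

\begin{proof}
Let $\varphi_r$ be a standard mollifier supported in $B_r$. The Besov bound gives $\|\varphi_r*u\|_{L^\infty}\le M/r$ for some $M$ and all $r$. By Poincar\'e's inequality,
\[
\fint_{B_r(x)}|u-(\varphi_r*u)(x)|\le Cr\fint_{B_r(x)}|\nabla u|.
\]
So \eqref{P} holds, and Theorem \ref{thm:Liouville} applies.
\end{proof}

\appendix
\section{A pointwise estimate for the Stokes system}

The following is a pointwise Schauder estimate of the kind introduced by Calder\'on and Zygmund \cite{CZ}. The operator $\cA$ is defined in \eqref{operator}.

\begin{lemma}\label{lem:Schauder}
Let $0<\gamma<1$. Let $X=(F,\pi)$ be Lipschitz in $B_2$ and $C^1$ near $0$, and put $e=\cA X$. Suppose that
\[
\|X\|_{W^{1,1}(B_2)}+|e(0)|\le K,\qquad
\fint_{B_t}|e-e(0)|\le Kt^\gamma\quad(0<t\le1).
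\]
Then, with $C=C(n,\gamma)$,
\[
|\nabla F(0)|\le CKt^\gamma+Ct^{-1}\fint_{B_t}|F|\qquad(0<t\le1).
\]
\end{lemma}

\begin{proof}
Multiply $X$ by a cutoff in $C_c^\infty(B_2)$ equal to one on $B_1$, and keep the notation $X$, $e$. Then $\fint_{B_t}|e-e(0)|\le CKt^\gamma$ for all $t>0$.

The symbol of $\cA$ is injective for $\xi\ne0$. Indeed, if it annihilates $(F,\pi)$, its three components give in turn $F=b\otimes\xi$, $b\cdot\xi=0$ and $\pi\xi=|\xi|^2b$. Hence $\pi=0$ and $b=0$. It follows that $\nabla X=\mathcal Re$, where $\mathcal R$ is a matrix Fourier multiplier, smooth away from $0$ and homogeneous of degree zero.

Let $\varphi\in C_c^\infty(B_1)$ have integral one, and write $\varphi_t=t^{-n}\varphi(\cdot/t)$. Let $\zeta$ be the matrix obtained by applying the entries of $\mathcal R$ to $\varphi-\varphi_{1/2}$. The latter function has mean zero, so $|\zeta(x)|\le C(1+|x|)^{-n-1}$. Also $\widehat\zeta(\xi)\to0$ as $\xi\to0$, so $\int\zeta=0$. Therefore
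\begin{align*}
|\nabla X*(\varphi_t-\varphi_{t/2})(0)|
&=|\zeta_t*(e-e(0))(0)|\\
&\le C\sum_{j\ge0}2^{-j}\fint_{B_{2^jt}}|e-e(0)|\le CKt^\gamma.
\end{align*}
Sum this over $t,t/2,t/4,\dots$. Since $\nabla X$ is continuous at $0$, we obtain $|\nabla F(0)-\nabla F*\varphi_t(0)|\le CKt^\gamma$. Finally, $|\nabla F*\varphi_t(0)|\le Ct^{-1}\fint_{B_t}|F|$.
\end{proof}

\end{document}
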